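\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Strictly stationary solutions of multivariate ARMA equations on $\bZ^n$ with i.i.d. noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
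\maketitle

\begin{abstract}
We characterize existence and uniqueness of strictly stationary solutions of multivariate ARMA equations indexed by $\bZ^n$. The noise is an arbitrary i.i.d. field, and solutions are not assumed to be linear, causal or integrable. A solution exists if and only if the transfer function is square integrable, the noise satisfies an explicit moment condition, and a certain mean lies in a subspace determined by the autoregressive polynomial. Every solution has the law of a linear field plus an independent solution of a noise-free equation. We make the condition on the mean explicit in a range of cases, and show that its natural explicit form is not necessary for vector-valued fields once $n\ge3$.
\end{abstract}

\section{Introduction}

Fix $n,m,d\in\bN$ and an i.i.d. field $(Z_t)_{t\in\bZ^n}$ of $\bC^d$-valued random vectors. Let
$$P(z)=\sum_{k\in\bZ^n}P_kz^k,\qquad Q(z)=\sum_{k\in\bZ^n}Q_kz^k,\qquad z^k=z_1^{k_1}\cdots z_n^{k_n},$$
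be Laurent polynomials with $P_k\in\bC^{m\times m}$ and $Q_k\in\bC^{m\times d}$, such that $\det P$ is not identically zero. With the shifts $B^kY_t=Y_{t-k}$, we consider the {\it ARMA equation}
\begin{equation}\label{arma}
P(B)Y_t=Q(B)Z_t,\qquad t\in\bZ^n .
\end{equation}
A {\it strictly stationary solution} is a $\bC^m$-valued field $Y$ which satisfies \eqref{arma} almost surely and has a shift invariant law. It may be defined on an extension of the probability space carrying $Z$. We call it {\it jointly stationary} if the law of $(Y,Z)$ is shift invariant.

For time series ($n=1$), Bougerol and Picard \cite{BP} characterized the existence of non-anticipative solutions under a log-moment and a coprimeness assumption. Brockwell and Lindner \cite{BL} settled the scalar case without such assumptions. Brockwell, Lindner and Vollenbr\"oker \cite{BLV} then found necessary and sufficient conditions for all $m$ and $d$, and Spangenberg \cite{Sp} treated Banach spaces under spectral restrictions. The necessity proofs rest on iterating the equation, in \cite{BLV} after passing to a Jordan form.

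For $n\ge2$ this is not possible in general, and the known necessary conditions concern special solutions. Drapatz \cite{Dr} studied $m=d=1$. He showed that a solution of the form $\sum_k\psi_kZ_{t-k}$, with almost sure absolute convergence, requires $Q/P$ to be square integrable on the torus. He also obtained necessary conditions for causal solutions, and a full characterization of their existence for first order models on $\bZ^2$. To our knowledge it has remained open, even for scalar Gaussian noise, whether \eqref{arma} can have a strictly stationary solution when $Q/P$ is not square integrable. In the continuum the analogous phenomenon does occur. By Slutsky, Sodin and Wennman \cite{SSW}, who build on work of Weiss \cite{We}, the Poisson equation with a Poisson point process as source has a stationary solution on $\bR^n$ for every $n\ge2$.

We show that it does not occur on the lattice, and thereby extend the main result of \cite{BLV} to all $n$. The reason is that the solutions of $P(B)v=0$ in a cube form a space whose dimension is of the order of the boundary. Choosing one of them therefore reveals very little information about the noise, too little to cancel a divergent linear part.

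Uniqueness and centring lead to equations without noise. Here Bou-Rabee \cite{BR} recently proved that stationary harmonic functions on $\bZ^n$ are constant; the planar case follows from \cite{BLMS}. Among the formally verified extensions listed in \cite{BR} is the same statement for every difference equation whose symbol has no zero on the torus other than $(1,\dots,1)$. The uniqueness assertion below can be deduced from this, and we include a short proof only for completeness. The device of multiplying by a polynomial that vanishes where the field is large, and combining this with a Remez inequality and a count of sign changes, is due to \cite{BR}. In Section~\ref{S4} we develop it into a local result, which allows arbitrary zeros away from $(1,\dots,1)$.

Section~\ref{S2} states the two main results, and Sections~\ref{S3} and~\ref{S4} contain their proofs. Section~\ref{S5} treats the lattice Poisson equation and non-anticipative solutions, and describes the question about centring that we leave open.

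We write $\bT^n$ for the unit torus in $\bC^n$, $dz$ for its Haar probability measure, and $\one=(1,\dots,1)$. The unit vectors of $\bZ^n$ are $e_1,\dots,e_n$, and $B_i=B^{e_i}$. Vectors and matrices carry the Euclidean norm $|\cdot|$, and $A^*$ is the adjoint of $A$. For a Laurent polynomial $p$, we denote by $\bar p$ the Laurent polynomial which is its complex conjugate on $\bT^n$. Finally, $\Delta_R=\{t\in\bZ^n:\max_i|t_i|\le R\}$.

\section{Main results}\label{S2}

As in \cite{BLV}, degenerate directions of the noise have to be split off. Let $\cK$ be the space of all $a\in\bC^d$ for which $a^*Z_0$ is almost surely constant, and let $\Lambda$ be the orthogonal projection onto $\cK^\perp$. Then $u:=(\Id-\Lambda)Z_0$ is almost surely constant. Put
$$M(z):=P^{-1}(z)Q(z)\Lambda,\qquad \cZ:=\{z\in\bT^n:\det P(z)=0\}.$$
The set $\cZ$ has measure zero. Let $\Pi$ be the orthogonal projection of $\bC^m$ onto $(\Ran P(\one))^\perp$, and define
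$$\cC(P):=\{c\in\bC^m: P(B)H_t=c\ \text{ has a strictly stationary solution }H\}.$$
Independent sums and constant fields show that $\cC(P)$ is a linear space containing $\Ran P(\one)$. It does not depend on $Q$ or on the noise.

\begin{theorem}\label{T1}{\rm [Strict ARMA fields]}\\
Equation \eqref{arma} has a strictly stationary solution if and only if the following three conditions hold:
\begin{enumerate}
\item[(i)] $\int_{\bT^n}|M(z)|^2\,dz<\infty$.
\item[(ii)] The Fourier coefficients $M_k=\int_{\bT^n}M(z)z^{-k}dz$ satisfy
$$\sum_{k\in\bZ^n}\bE\min\{1,|M_kZ_0|^2\}<\infty .$$
\item[(iii)] $\bE[\Pi Q(\one)Z_0]\in\cC(P)$. (This mean exists under (i) and (ii).)
\end{enumerate}
Suppose that they hold. With $a_k:=\bE[M_kZ_0 1_{\{|M_kZ_0|\le1\}}]$, put
\begin{equation}\label{X}
X_t:=\sum_{k\in\bZ^n}(M_kZ_{t-k}-a_k),\qquad c:=Q(\one)u+\sum_{k}\Big(\sum_jP_ja_{k-j}\Big).
\end{equation}
The first series converges almost surely along any fixed enumeration, and the second converges absolutely. Moreover:
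\begin{enumerate}
\item[(a)] The jointly stationary solutions are exactly the fields $X+H$, where $H$ is strictly stationary, independent of $Z$, and satisfies $P(B)H_t=c$. Every strictly stationary solution has the law of such a field.
\item[(b)] A solution of the form $Y_t=f((Z_{t+k})_{k\in\bZ^n})$, with $f$ measurable, exists if and only if
\begin{enumerate}
\item[(iii$'$)] $\bE[\Pi Q(\one)Z_0]=0$.
\end{enumerate}
These solutions are the fields $X+g$ with $g\in\bC^m$ and $P(\one)g=c$.
\item[(c)] The strictly stationary solution is unique if and only if $\cZ=\emptyset$.
\end{enumerate}
\end{theorem}

Condition (iii$'$) implies (iii), and it holds trivially if $\det P(\one)\ne0$. It is natural to ask whether it is always necessary. By (b), this asks whether the existence of some solution implies the existence of a linear one.

\begin{theorem}\label{T2}{\rm [The centring condition]}
\begin{enumerate}
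\item[(a)] If $\one$ is not an accumulation point of $\cZ$, then $\cC(P)=\Ran P(\one)$.
\item[(b)] Conditions (i), (ii) and (iii\/$'$) are necessary and sufficient for the existence of a strictly stationary solution in each of the following cases:
\begin{itemize}
\item $\one$ is not an accumulation point of $\cZ$;
\item $Z_0$ is symmetric;
\item $\Lambda=\Id$ and $n\le2$;
\item $\Lambda=\Id$, $m=1$ and $n\le4$.
\end{itemize}
\item[(c)] For all $n\ge3$ and $m\ge2$ there is an equation \eqref{arma} with scalar $N(1,1)$ noise which has a strictly stationary solution although (iii\/$'$) fails.
\end{enumerate}
\end{theorem}

For $n=1$ the set $\cZ$ is finite, so the first case of (b) always applies. Then (i) says that the singularities of $M$ on the unit circle are removable, and (ii) becomes the log-moment condition of \cite[Theorem~2.2]{BLV}.

\section{Proof of Theorem~\ref{T1}}\label{S3}

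\subsection{Preliminaries}

Given a strictly stationary solution, average the law of $(Y,Z)$ over the shifts in $\Delta_R$. The averages have fixed marginals, so they are tight. Any weak limit point as $R\to\infty$ is the law of a jointly stationary solution with the same marginals. For the necessity proof we may therefore assume joint stationarity.

Write $N=|\Delta_R|$. Let $\Delta_R^\circ$ be the set of $t\in\Delta_R$ such that $t-k\in\Delta_R$ whenever $P_k\ne0$ or $Q_k\neq 0$. For $\omega\in\bT^n$ consider the {\it grid} of the $N$ points $z\in\bT^n$ with $(z_i/\omega_i)^{2R+1}=1$ for all $i$. The corresponding functions $t\mapsto z^{-t}$ form an orthogonal basis of $\bC^{\Delta_R}$. A matrix function $F$ on the grid thus defines an operator
$$F_\omega:(z^{-t}x)_{t\in\Delta_R}\mapsto(z^{-t}F(z)x)_{t\in\Delta_R}.$$
The map $F\mapsto F_\omega$ respects products and adjoints, and every diagonal block of $F_\omega$ equals the average of $F$ over the grid. At the sites of $\Delta_R^\circ$, the operators $P_\omega$ and $Q_\omega$ agree with $P(B)$ and $Q(B)$. For almost every $\omega$ the grid avoids $\cZ$, and then $P_\omega$ is invertible. Hence
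$$V_R:=\{v\in(\bC^m)^{\Delta_R}:P(B)v_t=0\text{ for }t\in\Delta_R^\circ\}$$
has dimension $m|\Delta_R\setminus\Delta_R^\circ|=O(R^{n-1})$.

A {\it step function} on $\bC^m$ is a function whose value at $x$ is determined by which of finitely many given half-spaces $\{\re a^*x>b\}$ contain $x$.

\begin{lemma}\label{count}
Let $\varphi$ be a step function. As $v$ runs through a coset of $V_R$, the array $(\varphi(v_t))_{t\in\Delta_R}$ takes at most $e^{o(N)}$ values, uniformly in the coset.
\end{lemma}

\begin{proof}
The array is determined by which of $JN$ real affine functions on the coset are positive, where $J$ depends only on $\varphi$. On a real affine space of dimension $r$, no $r+1$ affine functions realize all $2^{r+1}$ patterns. By the Sauer--Shelah lemma \cite{Sa} there are thus at most $(JN+1)^r$ patterns, and here $r=O(R^{n-1})$.
\end{proof}

We use standard facts about conditional mutual information $I(\cdot\,;\cdot\mid\cdot)$, for which see \cite{CT,Gr}. One of them is that
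\begin{equation}\label{super}
\sum_iI(\xi_i;W\mid\eta)\le I((\xi_i)_i;W\mid\eta)
\end{equation}
if the $\xi_i$ are conditionally independent given $\eta$. The next lemma is a form of the classical disjointness of i.i.d. processes from processes of zero entropy \cite{Fu}.

\begin{lemma}\label{indep}
Let $(H_t,\xi_t,\eta_t)_{t\in\bZ^n}$ be strictly stationary, with the pairs $(\xi_t,\eta_t)$ i.i.d. If the field $P(B)H$ is $\sigma(\eta)$-measurable, then $H$ and $\xi$ are conditionally independent given $\eta$.
\end{lemma}

\begin{proof}
Fix a step function $\varphi$ and put $I_R=I((\xi_t)_{t\in\Delta_R};(\varphi(H_t))_{t\in\Delta_R}\mid\eta)$. Given $\eta$, the restriction of $H$ to $\Delta_R$ lies in a fixed coset of $V_R$. So $I_R=o(N)$ by Lemma~\ref{count}. If $\Delta_R$ is tiled by translates of $\Delta_r$, then \eqref{super} and stationarity give $I_r/|\Delta_r|\le I_R/N$. Hence $I_r=0$ for all $r$. The level sets of step functions form an algebra generating the Borel sets, and the claim follows.
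\end{proof}

Finally we split the noise. For large $T\ge1$ let $\mu_T=\bE[Z_0\mid |Z_0|\le T]$ and
$$\xi_t:=(Z_t-\mu_T)1_{\{|Z_t|\le T\}},\qquad\eta_t:=Z_t-\xi_t .$$
Then $|\xi_t|\le2T$ and $\xi_t=\Lambda\xi_t$. Since $\eta_t$ determines whether $|Z_t|\le T$, the $\xi_t$ are independent and centred given $\eta$. The spaces of those $a$ for which $a^*Z_0$ is almost surely constant on $\{|Z_0|\le T\}$ decrease to $\cK$, so they equal $\cK$ for large $T$. For such $T$ there is $c_0>0$ with
\begin{equation}\label{cov}
\bE\,\xi_0\xi_0^*\ge c_0\Lambda .
\end{equation}

\subsection{The necessity of (i)}

Let $Y$ be a strictly stationary solution, assume $M\not\equiv0$, and fix $T$ as in \eqref{cov}. We shall bound one conditional variance from below by means of the noise, and from above by means of the tightness of $Y$.

\subsubsection*{Step 1: choice of scales}

For every non-zero Laurent polynomial $p$ we have $\int|p|^{-a}dz<\infty$ for small $a>0$. Indeed, factoring $p$ in $z_n$ and using H\"older's inequality bounds $\int|p|^{-a}dz_n$ by a constant times $|p_1|^{-a}$, where $p_1$ is the leading coefficient; now use induction on $n$. As $|M|\le C/|\det P|$ on $\bT^n$, there is $a\in(0,1]$ with $\int|M|^{2a}dz<\infty$.

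Let $\sigma_1(z)^2,\dots,\sigma_d(z)^2$ be the eigenvalues of $M(z)^*M(z)$, with $\sigma_i\geq0$, and put
$$\Phi(r):=\int\sum_i\min\{1,\sigma_i^2/r^2\}\,dz,\qquad\Psi(r):=\int\sum_i\log(1+\sigma_i^2/r^2)\,dz .$$
Then $\Phi$ is positive and continuous, and $\Phi(r)=O(r^{-2a})$. Maximizing $r^a\Phi(r)$ over half-lines, we find arbitrarily large $\tau$ such that $r^a\Phi(r)\le\tau^a\Phi(\tau)$ for all $r\ge\tau$. Fix such a $\tau$, and put
$$v^2:=\tau^2\Phi(\tau)=\int\sum_i\min\{\sigma_i,\tau\}^2dz,\qquad s:=\lambda\tau,$$
where $\lambda\ge1$ is a constant with $64T^4a^{-1}\lambda^{-a}\le c_0/2$. Since
$$\log(1+\sigma^2/s^2)=\int_s^\infty\frac{2\sigma^2}{r^2+\sigma^2}\,\frac{dr}r,$$
we have
\begin{equation}\label{Psi}
\tau^2\Psi(s)\le2\tau^2\int_s^\infty\Phi(r)\frac{dr}r\le 2a^{-1}\lambda^{-a}v^2 .
\end{equation}
It suffices to bound $v$ independently of $\tau$, because $v^2$ increases to $\int|M|^2dz$ as $\tau\to\infty$.

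For an integrable function on $\bT^n$, the grid average converges to the integral in $L^1(d\omega)$ as $R\to\infty$. (This is clear for continuous functions, and averaging is a contraction.) We can therefore choose $\omega=\omega(R)$ such that the grids avoid $\cZ$ and the grid averages of the integrands of $v^2$ and $\Psi(s)$ converge to these numbers. In Steps 2 and 3, $\tau$ is fixed and $R\to\infty$.

\subsubsection*{Step 2: the upper bound}

Restrict $Y$ and $\xi$ to $\Delta_R$ and let $L:=M_\omega$. On $\Delta_R^\circ$ we have $P(B)L\xi=Q(B)\xi$, hence $P(B)(Y-L\xi)=Q(B)\eta$. So $Y-L\xi$ lies in a coset of $V_R$ determined by $\eta$.

Let $G$ be a standard circular complex Gaussian vector in $(\bC^m)^{\Delta_R}$, independent of $(Y,Z)$. Define
\begin{gather*}
W:=L\xi+sG,\qquad A:=LL^*(LL^*+s^2)^{-1},\\
U:=L\xi-AW=(\Id-A)L\xi-sAG .
\end{gather*}
The squared norms of the $t$-th block rows of $(\Id-A)L$ and $sA$ add up to the grid average of
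$$\sum_i\frac{s^2\sigma_i^2}{s^2+\sigma_i^2}\le\lambda^2\sum_i\min\{\sigma_i,\tau\}^2 .$$
Now $U_t$ is a linear combination of the independent centred vectors $\xi_k$ and $G_k$, whose fourth moments are bounded. So for large $R$,
\begin{equation}\label{fourth}
\bE|U_t|^4\le C_1\lambda^4v^4,\qquad t\in\Delta_R,
\end{equation}
where $C_1$ depends only on $T$ and $m$. Choose $\varepsilon>0$ with $4\lambda^2\sqrt{C_1\varepsilon}\le c_0/4$, and then $K$ with $\bP(|Y_0|>K)\le\varepsilon$. Neither depends on $\tau$.

Take a $\bC^m$-valued step function $\varphi$ with $|\varphi(x)-x|\le1$ whenever $|x|\le K+(C_1/\varepsilon)^{1/4}\lambda v$. Set
$$\widehat U_t:=\varphi(U_t-Y_t),\qquad\cG:=\sigma(\eta,W,\widehat U).$$
By \eqref{fourth} and Markov's inequality, $\bP(|U_t-\widehat U_t|>K+1)\le2\varepsilon$. Let $U_t'$ be a conditionally independent copy of $U_t$ given $\cG$. Then $\bP(|U_t-U_t'|>2K+2)\le4\varepsilon$, and the Cauchy--Schwarz inequality gives
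\begin{align}
\bE|U_t-\bE[U_t\mid\cG]|^2&=\tfrac12\bE|U_t-U_t'|^2\notag\\
&\le2(K+1)^2+4\lambda^2\sqrt{C_1\varepsilon}\,v^2\le2(K+1)^2+\frac{c_0}4v^2 .\label{upper}
\end{align}

\subsubsection*{Step 3: the lower bound}

The vector $U-Y=(L\xi-Y)-AW$ lies in a coset of $V_R$ determined by $(\eta,W)$. By Lemma~\ref{count}, $\widehat U$ takes at most $e^{o(N)}$ values given $(\eta,W)$. The conditional covariance of $\xi$ given $\eta$ is at most $4T^2\Id$, and Gaussian laws maximize entropy for a given covariance. The chain rule therefore gives
\begin{align*}
I(\xi;(W,\widehat U)\mid\eta)&\le I(\xi;W\mid\eta)+o(N)\\
&\le\log\det(\Id+4T^2s^{-2}LL^*)+o(N)\le4T^2N\Psi(s)+o(N).
\end{align*}
Put $\widehat\xi:=\bE[\xi\mid\cG]$. Since $|\xi_t|\le2T$ and $\bE[\xi_t\mid\eta]=0$, Pinsker's inequality yields $\bE|\widehat\xi_t|^2\le8T^2I(\xi_t;(W,\widehat U)\mid\eta)$. By \eqref{super},
\begin{equation}\label{xihat}
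\bE|\widehat\xi|^2\le32T^4N\Psi(s)+o(N).
\end{equation}
Let $D:=\min\{L^*L,\tau^2\}$, in the sense of functional calculus. The diagonal blocks of $D$ have trace $v^2+o(1)$ and range in $\cK^\perp$. We have $U-\bE[U\mid\cG]=L(\xi-\widehat\xi)$. Using \eqref{cov}, \eqref{xihat} and \eqref{Psi} we obtain
\begin{align*}
\bE|U-\bE[U\mid\cG]|^2&\ge\bE\,(\xi-\widehat\xi)^*D(\xi-\widehat\xi)=\bE\,\xi^*D\xi-\bE\,\widehat\xi^{\,*}D\widehat\xi\\
&\ge c_0Nv^2-32T^4N\tau^2\Psi(s)-o(N)\ge\frac{c_0}2Nv^2-o(N).
\end{align*}
Comparison with \eqref{upper} shows that $v^2\le8(K+1)^2/c_0$. This proves (i).

\subsection{The necessity of (ii)}

Let $Y$ be jointly stationary. By (i), the series $X_t':=\sum_kM_k\xi_{t-k}$ converges in mean square. Comparing Fourier coefficients in $PM=Q\Lambda$ gives
\begin{equation}\label{coef}
\sum_jP_jM_{k-j}=Q_k\Lambda ,
\end{equation}
so $P(B)(Y-X')=Q(B)\eta$. By Lemma~\ref{indep}, $Y-X'$ and $X'$ are conditionally independent given $\eta$.

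Let $\chi(\theta)=\bE\exp(i\re\theta^*Z_0)$. Let $\chi_T$ be the corresponding function for the law of $Z_0$ given $|Z_0|\le T$, and let $\alpha_T=\bP(|Z_0|\le T)$. Conditioning on $\eta$ gives, for $\theta\in\bC^m$,
\begin{align*}
|\bE\exp(i\re\theta^*Y_0)|&\le\bE\big|\bE[\exp(i\re\theta^*X_0')\mid\eta]\big|\\
&=\prod_k\big(1-\alpha_T+\alpha_T|\chi_T(M_k^*\theta)|\big).
\end{align*}
For $\theta$ in a ball around $0$, which does not depend on $T$, the left side is at least $e^{-1}$. Hence $\alpha_T\sum_k(1-|\chi_T(M_k^*\theta)|)\le1$. Let $T\to\infty$ and apply Fatou's lemma. With an independent copy $Z_0'$ of $Z_0$ we get
$$\sum_k\bE\big[1-\cos\re\theta^*M_k(Z_0-Z_0')\big]=\sum_k\big(1-|\chi(M_k^*\theta)|^2\big)\le2 .$$
The average of $1-\cos\re\theta^*x$ over the ball is at least a positive constant times $\min\{1,|x|^2\}$. Thus $\sum_k\bE\min\{1,|M_k(Z_0-Z_0')|^2\}<\infty$. Finally, restricting to $\{|Z_0'|\le T\}$ shows that
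$$\alpha_T\,\bE\min\{1,|M_kZ_0|^2\}\le2\,\bE\min\{1,|M_k(Z_0-Z_0')|^2\}+2T^2|M_k|^2,$$
and (ii) follows.

\subsection{Condition (iii) and the sufficiency of the conditions}

Assume (i) and (ii). For $x\in\bC^d$ put $b_k(x):=M_kx\,1_{\{|M_kx|>1\}}$, and let $\nu(x)$ be the number of $k$ with $b_k(x)\ne0$. By (ii), $\bE\nu(Z_0)<\infty$, and only finitely many $b_k(Z_{t-k})$ are non-zero almost surely. The vectors $M_kZ_{t-k}-b_k(Z_{t-k})-a_k$ are independent and centred, with summable variances. So $X_t$ converges almost surely along any fixed enumeration, and any two enumerations give almost surely the same limit.

By \eqref{coef},
$$\gamma_k(x):=\sum_jP_j\big(M_{k-j}x-b_{k-j}(x)\big)=Q_k\Lambda x-\sum_jP_jb_{k-j}(x).$$
The first expression shows that $\gamma_k(x)$ is bounded uniformly in $k$ and $x$. The second shows that it vanishes for all but $C(1+\nu(x))$ indices $k$. Hence $\bE\sum_k|\gamma_k(Z_0)|<\infty$. As $\bE\gamma_k(Z_0)=\sum_jP_ja_{k-j}$, the series defining $c$ converges absolutely. Moreover,
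$$Q(\one)u+\sum_k\gamma_k(Z_0)=Q(\one)Z_0-P(\one)\sum_kb_k(Z_0).$$
Applying $\Pi$, we see that $\Pi Q(\one)Z_0$ is integrable with mean $\Pi c$. Since $\Ran P(\one)\subset\cC(P)$, condition (iii) is equivalent to $c\in\cC(P)$. Likewise (iii$'$) is equivalent to $c\in\Ran P(\one)$.

By \eqref{coef} again, $P(B)X_t=Q(B)Z_t-c$. So $Y$ solves \eqref{arma} if and only if $H:=Y-X$ satisfies $P(B)H_t=c$.

If $Y$ is jointly stationary, then so is $(H,Z)$. This proves that (iii) is necessary. Lemma~\ref{indep}, with $\xi=Z$ and constant $\eta$, shows that $H$ is independent of $Z$. Conversely, under (iii) there is a strictly stationary $H$, independent of $Z$, with $P(B)H_t=c$. Then $X+H$ is a jointly stationary solution. This proves sufficiency and (a).

If $Y$ is as in (b), then $H$ is both a function of $Z$ and independent of it. So $H$ equals a constant $g$, and $P(\one)g=c$. The converse is clear.

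\subsection{The uniqueness of the solution}

The following three lemmas, which follow the approach of \cite{BR}, will also be used in Section~\ref{S4}. The first is a standard discrete Remez inequality.

\begin{lemma}\label{remez}
For $\theta\in(0,1)$ and $A\in\bN$ there is $C=C(n,\theta,A)\geq1$ with the following property. If a polynomial $q$ has degree at most $D$ in each variable and $R\ge C(D+1)$, then $|q|\ge C^{-D}\max_{\Delta_{AR}}|q|$ at all but at most $\theta|\Delta_R|$ points of $\Delta_R$.
\end{lemma}

\begin{proof}
It suffices to prove $\max_{\Delta_{AR}}|q|\le C^D\max_S|q|$ whenever $S\subset\Delta_R$ and $|S|\ge\theta|\Delta_R|$. For $n=1$ choose $D+1$ points of $S$ with gaps at least $\theta R/(D+1)$. Lagrange interpolation gives the factor $(4A(D+1)/\theta)^D/D!\le(4eA/\theta)^D$. For $n>1$, the set $S$ has density at least $\theta/2$ in at least a fraction $\theta/2$ of the slices $\{t_n=\text{const}\}$. Use induction in these slices, and then the case $n=1$.
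\end{proof}

\begin{lemma}\label{kill}
Let $H$ be strictly stationary, $\theta\in(0,1)$ and $A,A'\in\bN$. There is $K<\infty$ such that, for all large $j$ and $R=Aj$, the following holds with probability at least $1-\theta$. There is a polynomial $q$ of total degree at most $j$ such that $|q|\le1$ and $|qH|\le K$ on $\Delta_{A'R}$, and $|q|\ge2^{-j}$ at all but at most $\theta|\Delta_R|$ points of $\Delta_R$.
\end{lemma}

\begin{proof}
Let $C=C(n,\theta,A')$ and $D=\lfloor\delta j\rfloor$. Here $\delta\in(0,1)$ is so small that $C^D\le2^j$ and $C(D+1)\le R$ for large $j$. By Markov's inequality we can choose $K$ so that, with probability at least $1-\theta$, fewer than $D^n/n!$ points of $\Delta_{A'R}$ satisfy $|H_t|>K$. Some non-zero polynomial of total degree at most $D$ vanishes at all of them. Normalize its maximum modulus on $\Delta_{A'R}$ to be $1$ and apply Lemma~\ref{remez}.
\end{proof}

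\begin{lemma}\label{filter}
Let $p$ be a Laurent polynomial with $0\le p\le1$ on $\bT^n$, and let $\kappa,\gamma>0$. There is $A\in\bN$ such that for each $j\in\bN$ there is a Laurent polynomial $S$, with exponents in $\Delta_{Aj}$, having the following properties. We have $0\le S\le1$ on $\bT^n$ and $S\le\kappa^j$ on $\{p\ge\gamma\}$. If $p(B)H=0$ and $q$ is a polynomial of total degree at most $j$, then $S(B)(qH)=qH$.
\end{lemma}

\begin{proof}
Take $S=\sum_{i\le j}\binom Lip^i(1-p)^{L-i}$, where $L$ is a large fixed multiple of $j$. This is a binomial probability, and Markov's inequality bounds it by $2^j(1-p/2)^L$. Further, $p^{j+1}$ divides $1-S$. Since
$$p(B)(qH)_t=\sum_kp_k\big(q(t-k)-q(t)\big)H_{t-k},$$
induction on the degree gives $p(B)^{j+1}(qH)=0$.
\end{proof}

We shall repeatedly use that a Laurent polynomial $h$ with exponents in $\Delta_r$ satisfies
\begin{equation}\label{sup}
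|h(B)G_t|\le|\Delta_r|\,\max_{\bT^n}|h|\,\max_{t+\Delta_r}|G| .
\end{equation}

Suppose now that $\cZ=\emptyset$. Let $H$ be strictly stationary with $P(B)H=0$. Multiplying by the adjugate of $P$ shows that $p(B)H=0$, where $p$ is a small positive multiple of $\det P\cdot\overline{\det P}$. Apply Lemma~\ref{filter} with $\kappa=1/4$ and $\gamma=\min p$. Then apply Lemma~\ref{kill} with the resulting $A$ and with $A'=2$. By \eqref{sup}, $|qH|\le|\Delta_R|4^{-j}K$ on $\Delta_R$. So with probability at least $1-\theta$ we have $|H_t|\le|\Delta_R|2^{-j}K$ on all but a fraction $\theta$ of $\Delta_R$. Letting $j\to\infty$ gives $\bP(H_0\ne0)\le2\theta$. As $\theta$ was arbitrary, $H=0$.

Let $Y$ and $Y'$ be strictly stationary solutions of \eqref{arma}, and put $W=P(B)Y=P(B)Y'$. Both $(Y,W)$ and $(Y',W)$ are strictly stationary. Hence so is the coupling of their laws in which $Y$ and $Y'$ are conditionally independent given $W$. In this coupling $Y-Y'$ vanishes by the previous paragraph. So the conditional laws of $Y$ and $Y'$ given $W$ are almost surely the same point mass, and $Y=Y'$ almost surely on the original space.

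Conversely, suppose that $P(\zeta)x=0$ with $\zeta\in\bT^n$ and $x\ne0$. As in \cite{BLV,Dr}, adding $e^{i\vartheta}\zeta^{-t}x$ to a solution, with an independent uniform angle $\vartheta$, gives a second one. This proves (c) and completes the proof of Theorem~\ref{T1}.

\section{Proof of Theorem~\ref{T2}}\label{S4}

\subsection{Proof of (a)}

Suppose that $P(B)H_t=c$ with $H$ strictly stationary and $c\notin\Ran P(\one)$. Choose $y$ with $y^*P(\one)=0$ and $y^*c=1$. Write $y^*P(z)=\sum_i(1-z_i)r_i(z)$ with rows $r_i$ of Laurent polynomials, and set $F_i:=r_i(B)H$. Then $F=(F_1,\dots,F_n)$ is strictly stationary and
\begin{equation}\label{div}
\sum_{i=1}^n(1-B_i)F_i=1 .
\end{equation}
The field $(\det P)(B)H$ is constant. Hence $p(B)F=0$, where $p$ is a positive multiple of $\det P\cdot\overline{\det P}\cdot\sum_i(2-z_i-z_i^{-1})$ with $0\le p\le1$ on $\bT^n$. Put $\operatorname{dist}(z):=\max_i|z_i-1|$. By assumption there is $\beta\in(0,1/2)$ such that $p(z)\ne0$ for $z\in\bT^n$ with $0<\operatorname{dist}(z)\le2\beta$.

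We shall isolate the part of $F$ at frequency $\one$ and show that it is close to a rational function of low degree. By \eqref{div} this function is large at most sites, and the rest of $F$ will be unable to cancel it. From now on ``degree'' means the degree in each variable, and $\|b\|:=\max_{\Delta_R}|b|$.

\subsubsection*{Step 1: a weight, and the choice of constants}

For even $R$ and $1\le D\le(R-1)/3$, let
$$w(t):=\prod_i(1-t_i^2/R^2)^D\quad\text{on }\Delta_R,\qquad w:=0\quad\text{elsewhere}.$$
Let $b$ be a polynomial of degree at most $D$. Since $w\ge(3/4)^{nD}$ on $\Delta_{R/2}$, Lemma~\ref{remez} gives $C_2=C_2(n)\ge1$ such that, if $D/R$ is small enough,
\begin{equation}\label{w1}
\sum_tw|b|^2\ge C_2^{-D}\|b\|^2 .
\end{equation}
The difference $(1-B_i)^{3D+1}(wb)$ vanishes unless its stencil meets both $\Delta_R$ and its complement. In that case $w\le(6D/R)^D$ on the stencil. So if $z\in\bT^n$ and $|z_i-1|\ge\beta$, then
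$$\Big|\sum_tw(t)b(t)z^t\Big|\le|\Delta_{2R}|\,(2/\beta)^{3D+1}(6D/R)^D\|b\| .$$
Put $\Gamma:=4C_2$. Fix $\delta>0$ so small that, for $D:=\lfloor\delta R\rfloor$ and all large even $R$, we have \eqref{w1} and
\begin{equation}\label{w2}
\Big|\sum_tw(t)b(t)z^t\Big|\le\Gamma^{-D}\|b\|\qquad\text{for }z\in\bT^n\text{ with }\operatorname{dist}(z)\ge\beta .
\end{equation}

Put $\theta_0:=(\delta/10)^n$ and choose $K_1\ge1$ with $\bP(|F_0|>K_1)\le\theta_0/16$. Fix an even integer
$$A\ge\max\{(2n+2)/\delta,\ 200n^2K_1/\theta_0\},$$
and let $R=Aj$ with $j\to\infty$. Then $(2n+1)j\le D$. Finally put $\kappa:=\min\{\beta,\frac12(9^n\Gamma)^{-A}\}$. The sign $\lesssim$ will denote an inequality up to a factor bounded by a fixed power of $R$.

\subsubsection*{Step 2: the part at frequency $\one$}

Choose $\gamma>0$ such that $p(z)<\gamma$ implies $\operatorname{dist}(z)\le\kappa$ or $\operatorname{dist}(z)\ge2\beta$. Let $S$ be given by Lemma~\ref{filter}. We also need a Laurent polynomial $\phi$, with exponents of size $O(j)$, such that $0\le\phi\le1$ on $\bT^n$ and
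$$\phi\ge1-\kappa^j\ \text{ if }\operatorname{dist}(z)\le\beta,\qquad\phi\le\kappa^j\ \text{ if }\operatorname{dist}(z)\ge2\beta .$$
To obtain it, take a fixed Laurent polynomial $0\le\psi\le1$ which is at least $3/4$ on the first set and at most $1/4$ on the second. Put $\phi=\sum_{i\ge L/2}\binom Li\psi^i(1-\psi)^{L-i}$, with $L$ a large fixed multiple of $j$, and use Hoeffding's inequality.

Apply Lemma~\ref{kill} to $F$ with $\theta=\theta_0/(4n+4)$. Take $A'$ so large that $\Delta_{A'R}$ contains all sites involved below. With probability at least $3/4$ we have $|F_t|\le K_1$ at all but $\theta_0|\Delta_R|/4$ points of $\Delta_R$. Fix an outcome for which both this and the conclusion of Lemma~\ref{kill} hold. Put $G:=qF$, so that $|G|\le K$ on $\Delta_{A'R}$ and $S(B)G=G$.

Let $G^0:=\phi(B)G$. On $\bT^n$ we have $|(1-z_i)^j\phi S|\le(2\kappa)^j$. By \eqref{sup},
$$|(1-B_i)^jG^0|\lesssim(2\kappa)^j\quad\text{on }\Delta_{R+1}.$$
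Let $J_i$ denote polynomial interpolation in the variable $t_i$ at the first $j$ points of $\{-R-1,\dots,R+1\}$. Newton's forward difference formula shows that, in the maximum norm on $\Delta_{R+1}$, the operator $J_i$ has norm at most $3^{2R+2}$, and that $|G^0-J_iG^0|\lesssim3^{2R+2}(2\kappa)^j$. Hence the $\bC^n$-valued polynomial $g:=J_1\cdots J_nG^0$, of degree less than $j$, satisfies
$$|G^0-g|\lesssim9^{nR}(2\kappa)^j\le\Gamma^{-D}\quad\text{on }\Delta_{R+1}.$$

We claim that for every polynomial $b$ of degree at most $D$ and every $k\in\{0,e_1,\dots,e_n\}$,
\begin{equation}\label{orth}
\Big|\sum_tw(t)b(t)(G-g)(t-k)\Big|\lesssim\Gamma^{-D}\|b\| .
\end{equation}
We may replace $g$ by $G^0$. The sum then equals $\sum_sh_sG(s)$, where
$$\sum_sh_sz^s=z^{-k}\big(1-\phi(z^{-1})\big)\sum_tw(t)b(t)z^t .$$
On $\bT^n$ the modulus of this Laurent polynomial is $\lesssim\Gamma^{-D}\|b\|$. For $\operatorname{dist}(z)\ge\beta$ this is \eqref{w2}, and for $\operatorname{dist}(z)\le\beta$ it follows from $\kappa^j\le\Gamma^{-D}$. The same bound holds for each $h_s$, which proves \eqref{orth}.

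\subsubsection*{Step 3: the quotient $g/q$ is large at most sites}

Let $k$ range over $\{0,e_1,\dots,e_n\}$. Put $\widehat q(t):=\prod_kq(t-k)$, and let $q_k(t)$ be the same product with the factor $q(t-k)$ omitted. Consider the polynomial
$$f:=\sum_i\big(q_0\,g_i-q_{e_i}B_ig_i\big)-\widehat q .$$
By \eqref{div}, $f=\sum_i\big(q_0(g_i-G_i)-q_{e_i}B_i(g_i-G_i)\big)$. Apply \eqref{orth} with $b=\bar fq_k$, where the bar now denotes pointwise conjugation. This gives $\sum_tw|f|^2\lesssim\Gamma^{-D}\|f\|$, and \eqref{w1} yields $\|f\|\lesssim4^{-D}$.

Call $t\in\Delta_R$ {\it regular} if $|q(t-k)|\ge2^{-j}$ for all $k$. For large $j$, at most $\theta_0|\Delta_R|/2$ points are not regular. At a regular point $|\widehat q|\ge2^{-D}$, so for large $j$ the quotient $\rho:=g/q$ satisfies
$$\Big|\sum_i(1-B_i)\rho_i(t)-1\Big|=|f(t)/\widehat q(t)|\le\tfrac12 .$$
Hence, for some $i$, the real or imaginary part of $\rho_i$ changes by at least $1/(3n)$ between $t-e_i$ and $t$. If also $|\rho(t)|\le2K_1$, then some level $\ell\in(4n)^{-1}\bZ$ with $|\ell|\le2K_1+1$ lies strictly between the two values. So $\re(g_i\bar q)-\ell|q|^2$ or $\im(g_i\bar q)-\ell|q|^2$ changes sign between these two sites.

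There are at most $50n^2K_1$ such real polynomials, and each changes sign at most $2j$ times on any line in direction $e_i$. The number of regular points with $|\rho(t)|\le2K_1$ is therefore at most $50n^2K_1|\Delta_R|/A\le\theta_0|\Delta_R|/4$. Altogether, outside a set $E\subset\Delta_R$ of at most $\theta_0|\Delta_R|$ points we have $|F_t|\le K_1$, $|q|\ge2^{-j}$ and $|g|\ge2K_1|q|$. In particular,
\begin{equation}\label{large}
|G|\le|g|/2\quad\text{and}\quad|g|\ge2^{-j}\qquad\text{on }\Delta_R\setminus E .
\end{equation}

\subsubsection*{Step 4: the contradiction}

For large $j$ we have $|E|<(D/4)^n$. So there is a polynomial $\widetilde q$ of degree at most $D/4$ which vanishes on $E$ and has $\|\widetilde q\|=1$. Apply \eqref{orth} to the $i$-th component with $b=|\widetilde q|^2\bar g_i$, and sum over $i$. By \eqref{large},
$$\tfrac12\sum_tw|\widetilde q|^2|g|^2\le\re\sum_tw|\widetilde q|^2\,g^*(g-G)\lesssim\Gamma^{-D}\|\widetilde qg\| .$$
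By \eqref{w1}, $\|\widetilde qg\|\lesssim4^{-D}$. But a point of $\Delta_R$ at which $|\widetilde q|=1$ lies outside $E$, so $\|\widetilde qg\|\ge2^{-j}\ge2^{-D}$. This is impossible for large $j$, and (a) is proved.

\subsection{Proof of (b)}

By Theorem~\ref{T1} we have to show that (i)--(iii) imply (iii$'$). In the first case this follows from (a), and in the second it is obvious.

Let $\Lambda=\Id$ and $n\le2$. We have $\Pi Q(z)=\Pi P(z)M(z)$ and $|\Pi P(z)|=O(|z-\one|)$. If $\Pi Q(\one)\ne0$, then $|M(z)|$ is at least a positive multiple of $|z-\one|^{-1}$ near $\one$, contradicting (i). So $\Pi Q(\one)=0$.

Let $\Lambda=\Id$, $m=1$ and $n\le4$. We may assume $P(\one)=0$ and $Q(\one)\ne0$, since otherwise $\Pi Q(\one)=0$. Then $|P|^{-2}$ is integrable over a product $O$ of open arcs around $1$. We show that $P$ has finitely many zeros in $O$, so that (a) applies. Adding dummy variables, we may take $n=4$.

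If a smooth function $f:\bR^3\to\bC$ vanishes at $0$, then $|f|^{-2}$ is not integrable near $0$. Indeed, if its derivative at $0$ has rank two, then $f=x_1+ix_2$ in suitable local coordinates. Otherwise $|f|\le C(|x_1|+x_2^2+x_3^2)$ near $0$ after a linear change of coordinates. In both cases the integral diverges. By Fubini's theorem, the projection of $\cZ\cap O$ to each coordinate circle is therefore a null set. These projections are semialgebraic, hence finite.

\subsection{Proof of (c)}

It suffices to treat $n=3$ and $m=2$, since dummy variables and an identity block can be added. Put
$$a(z):=1-z_1+\frac{z_3-z_3^{-1}}{2i},\qquad b(z):=1-z_2,$$
and let
$$P:=\begin{pmatrix}a&b\\-(1-z_3)\bar b&(1-z_3)\bar a\end{pmatrix},\qquad Q:=\begin{pmatrix}1\\0\end{pmatrix}.$$
Then $\det P=(1-z_3)(a\bar a+b\bar b)$ and $M=(a\bar a+b\bar b)^{-1}(\bar a,\bar b)^T$. On $\bT^3$ the function $|a|^2+|b|^2$ vanishes only at $(1,1,\pm1)$, and near these points it is comparable to the squared distance. So (i) holds, and (ii) holds because the noise has finite variance. Since $P(\one)=0$, we have $\bE[\Pi Q(\one)Z_0]=(1,0)^T$, and (iii$'$) fails.

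Tsirelson \cite[Theorem~1]{Ts} constructed a strictly stationary field $(F_1,F_2)$ on $\bZ^2$ with $(1-B_1)F_1+(1-B_2)F_2=1$. The field
$$H_t:=(F_1(t_1,t_2),F_2(t_1,t_2))^T,\qquad t\in\bZ^3,$$
is strictly stationary and satisfies $P(B)H_t=(1,0)^T$. Thus (iii) holds, and Theorem~\ref{T1} provides a solution.

\section{Discussion and consequences of the main results}\label{S5}

For $n\ge2$ the moment condition (ii) need not be logarithmic, and the series in \eqref{X} need not converge absolutely. The simplest illustration is the Poisson equation.

\begin{corollary}
Let $Z_0$ be scalar and not almost surely constant. The equation
$$Y_t-\frac1{2n}\sum_{i=1}^n(Y_{t+e_i}+Y_{t-e_i})=Z_t,\qquad t\in\bZ^n,$$
has a strictly stationary solution if and only if
$$n\ge5,\qquad\bE|Z_0|^{n/(n-2)}<\infty\qquad\text{and}\qquad\bE Z_0=0 .$$
\end{corollary}

\begin{proof}
Here $\cZ=\{\one\}$ and $P(z)$ is comparable to $|z-\one|^2$. So (i) holds if and only if $n\ge5$. In that case $M_k$ is the Green function of simple random walk, which is comparable to $(1+|k|)^{2-n}$. Consequently $\sum_k\min\{1,M_k^2x^2\}$ is comparable to $x^{n/(n-2)}$ for $x\ge1$. Now apply Theorem~\ref{T2}(b).
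\end{proof}

Since $\sum_kM_k=\infty$ in this example, none of its solutions is an absolutely convergent linear field in the sense of \cite{Dr}.

Next let $S\subset\bZ^n$, for example $S=\bN_0^n$. Call a solution {\it $S$-non-anticipative} if $Y_t$ is independent of $(Z_{t-k})_{k\notin S}$ for every $t$.

\begin{corollary}\label{nonant}
An $S$-non-anticipative strictly stationary solution of \eqref{arma} exists if and only if (i)--(iii) hold and $M_k=0$ for all $k\notin S$.
\end{corollary}

\begin{proof}
Under the stated conditions the solutions $X+H$ of Theorem~\ref{T1}(a) are $S$-non-anticipative. Conversely, the averaging at the start of Section~\ref{S3} preserves this property, so we may assume that $Y=X+H$ as in Theorem~\ref{T1}(a). Let $k\notin S$. Then both $Y_0$ and $Y_0-M_kZ_{-k}$ are independent of $Z_{-k}$. Comparing their characteristic functions gives $|\chi(M_k^*\theta)|=1$ for all small $\theta$. So $M_kZ_0$ is almost surely constant, that is, $\Ran M_k^*\subset\cK$. As $M_k=M_k\Lambda$, we conclude that $M_k=0$.
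\end{proof}

For $n=1$ and $S=\bN_0$, Corollary~\ref{nonant} removes the coprimeness assumption from the results on non-anticipative solutions in \cite{BP} and \cite[Section~6]{BLV}. The possibility of doing so was raised in \cite{BLV}.

\begin{remark}\rm
We have not determined $\cC(P)$ when $\one$ is an accumulation point of $\cZ$. Outside the cases of Theorem~\ref{T2}(b), Theorem~\ref{T1} thus reduces the existence problem to a question about $P$ alone without always answering that question. Theorem~\ref{T2}(c) shows that $\cC(P)$ can be strictly larger than $\Ran P(\one)$. In that example every solution has $\bE|Y_0|=\infty$, as one sees by taking expectations in \eqref{arma}. We do not know whether a scalar equation $P(B)H_t=1$ with $P(\one)=0$ can have a strictly stationary solution. If it cannot, then (i), (ii) and (iii$'$) are necessary and sufficient for $m=1$ and all $n$.
\end{remark}

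\end{document}
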